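\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\infmax}{\textsc{Influence Maximization}}

\title{Approximating Maximum Influence in the Linear Threshold Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempe, Kleinberg and Tardos showed that a greedy algorithm finds a $(1-1/e-\eps)$-approximation to the most influential set of $k$ nodes in a network, in both the independent cascade and the linear threshold model. For independent cascades this ratio is optimal under standard assumptions, even in time $f(k)\cdot\poly(n)$. For linear thresholds its optimality has remained open. We settle the parameterized form of this question: a randomized algorithm finds a $(1-\eps)$-approximation in time $f(k,\eps)\cdot\poly(n)$, on every directed network with arbitrary weights.

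The algorithm adapts the scheme of Badanidiyuru, Kleinberg and Lee for maximum coverage in bounded VC-dimension. The set systems that arise here have unbounded dimension, and we use the Markov property in its place. Under standard assumptions, $f$ cannot be polynomial in $k$ or in $1/\eps$.
\end{abstract}

\section{Introduction}

\infmax\ asks for $k$ nodes of a network from which a behavior will spread as widely as possible. In the \emph{linear threshold model}, an instance consists of a set $V$ of $n$ nodes, an integer $k$, and weights $p(v,u)\ge0$ with $\sum_u p(v,u)\le1$, where $p(v,u)$ is the influence of $u$ on $v$. Each node draws a threshold independently and uniformly from $[0,1]$. A seed set $S$ is active at the start, and $v$ becomes active once the sum of $p(v,u)$ over active nodes $u$ reaches its threshold. The goal is to maximize $\sigma(S)$, the expected final number of active nodes, subject to $|S|\le k$.

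Kempe, Kleinberg and Tardos~\cite{KKT} studied this model together with the independent cascade model, and the two have been the standard models of the subject ever since. In both, $\sigma$ is a coverage function, so the greedy algorithm has ratio $1-1/e-\eps$. Independent cascades can encode every instance of maximum coverage. For them this ratio is therefore optimal in polynomial time unless $P=NP$~\cite{Feige}, and in time $f(k)\cdot\poly(n)$ under Gap-ETH~\cite{CGKLL,Man}. No such encoding is known for linear thresholds. Schoenebeck and Tao~\cite{ST} set out to close the resulting gap and proved that the problem is APX-hard. To our knowledge, no algorithm running in time $f(k)\cdot\poly(n)$ was known to beat $1-1/e$ by a constant, even on undirected networks.

Is the linear threshold model as hard to approximate as maximum coverage? Badanidiyuru, Kleinberg and Lee~\cite{BKL} showed that coverage has a fixed-parameter approximation scheme (fpt-AS) when the VC-dimension is bounded. Their theorem does not apply here. As we recall in Section~\ref{sec:prelim}, the elements to be covered are random walks, and a node covers the walks that visit it. Suppose that each walk crosses many layers of two nodes, and picks one node of each layer by a coin toss. The dimension then grows with the number of layers. Two nodes of one layer cover every walk, two nodes of different layers cover three quarters of them, and no bounded sample of walks tells all such pairs apart.

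Two other features of these walks are more helpful.
\begin{enumerate}
\item[(1)] The next step of a walk depends only on its current node.
\item[(2)] A walk ceases to count as soon as it repeats a node.
\end{enumerate}
We show that these are enough for an fpt-AS, with no assumption on the network.

\subsection{Our contributions}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a linear threshold instance and $\eps>0$, outputs with probability at least $2/3$ a set $S$ of at most $k$ nodes with $\sigma(S)\ge(1-\eps)\opt$. It runs in time $f(k,\eps)\cdot\poly(n)$, where $f(k,\eps)=2^{2^{\poly(k/\eps)}}$.
\end{theorem}

Here $\poly(n)$ is a fixed polynomial in $n$ and the bit length of the weights. The proof, in Section~\ref{sec:fpt}, follows the plan of~\cite{BKL}. Greedy steps confine the problem to a region whose mass is a bounded multiple of the optimum. The algorithm then takes a bounded sample from the region, guesses the trace of each optimal set on the sample, and solves a problem constrained by these traces.

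Each step needs a new argument. First, we show that a family of nodes either contains many that cover almost disjoint sets of walks, or has bounded total influence. Second, we sample nodes rather than walks. The sample cuts each walk into pieces. The influence of a seed set is then almost determined by the traces of the seeds and by the probabilities of moving from one seed to another inside a piece. Third, the nodes having the guessed traces admit a linear order, every cut of which is crossed by approximately low-dimensional interactions. Dynamic programming along this order takes the place of the constrained greedy algorithm of~\cite{BKL}.

Section~\ref{sec:lb} shows that neither parameter can be dropped, and that the theorem fails for independent cascades. We do not determine the best ratio achievable in polynomial time when $k$ is unrestricted.

\subsection{Related work}

The closest results concern undirected networks. Khanna and Lucier~\cite{KL} proved that the greedy algorithm beats $1-1/e$ by a constant for undirected independent cascades. Schoenebeck, Tao and Yu~\cite{STY} proved that it does not do so for undirected linear thresholds as $k$ grows. Chen, Yuan and Zhang~\cite{CYZ} showed that evaluating $\sigma$ exactly is \#P-hard. The description of $\sigma$ by paths goes back to~\cite{KKT} and is used in~\cite{CYZ,GLL}.

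Marx~\cite{Marx} gave an fpt-AS for partial vertex cover, which~\cite{BKL} generalizes. Recent work on coverage in bounded VC-dimension includes~\cite{BCM,KSSU}. These results restrict the set system, whereas ours uses a property of the measure on it.

Besides the plan of~\cite{BKL}, we borrow iterative reweighting~\cite{Clarkson,BG}, the formula for the law of a loop-erased walk~\cite{LL}, and a theorem of Chv\'atal and Lov\'asz~\cite{CL}. Exchanging parts of two paths is a classical device; see~\cite{Fomin} for its use with loop erasure. Lemma~\ref{lem:glue} is similar in form to inequalities that Kozma and Nitzan~\cite{KN} proposed for percolation.

\section{Preliminaries}\label{sec:prelim}

Consider the Markov chain that moves from $v$ to $u$ with probability $p(v,u)$, and to a terminal state $\bot$ with the remaining probability. A \emph{walk} is a trajectory of this chain, and may repeat nodes. Its \emph{live part} is its longest prefix with no repeated node. Let $\mu$ be the sum, over $x\in V$, of the law of the walk started at $x$.

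By~\cite{KKT}, the final active set can be sampled as follows. Each $v$ independently selects at most one node, choosing $u$ with probability $p(v,u)$. A node is active if following selections from it leads to $S$. Until a node repeats, following selections is the same as running the chain. Hence
\[
\sigma(S)=\mu\{W:\text{the live part of $W$ meets }S\}.
\]
For a sequence of nodes $\pi$, let $p(\pi)$ be the product of its transition probabilities, and let $\mu(\pi)$ be the measure of the walks that begin with $\pi$. A \emph{path to $S$} is a simple path whose last node is its only node in $S$. Thus $\sigma(S)$ is the sum of $\mu(\pi)$ over all paths to $S$. We write $\sigma(v)$ for $\sigma(\{v\})$, and $\opt(H)$ for the optimum over seed sets contained in $H$. Whether $v$ is in the live part is known at the first visit to $v$, so the strong Markov property applies at that visit.

We assume $\eps\le1/6$, put $\delta=\eps/k$, and adopt three conventions.
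\begin{itemize}
\item We multiply all weights by $1-\eps/n$. This multiplies each $\sigma(S)$ by a factor in $[1-\eps,1]$, and walks now have expected length at most $n/\eps$.
\item The integral against $\mu$ of an efficiently computable bounded function can be estimated to additive error $\lambda$ from $\poly(n/\lambda)$ sampled walks. We take enough samples that, with probability $0.99$, all estimates made by the algorithm are accurate. The analysis assumes that they are.
\item After estimating each $\sigma(v)$, which is at least $1$, we scale $\mu$ so that $\frac12\le\max_v\sigma(v)\le1$. Then $\opt\ge\frac12$, and the total mass of $\mu$ is at most $n$.
\end{itemize}

\section{A fixed-parameter approximation scheme}\label{sec:fpt}

We begin with the special case in which the candidate seeds have bounded total influence.

\begin{proposition}\label{prop:special}
Suppose we are given $M\ge1$ and a nonempty set $H\subseteq V$ with $\sigma(H)\le M$ and $\sigma(v)\ge\delta$ for all $v\in H$. In expected time $2^{2^{\poly(kM/\eps)}}\poly(n)$ we can find a set $S$ of at most $k$ nodes with $\sigma(S)\ge\opt(H)-9\eps$.
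\end{proposition}

Its proof occupies the next three subsections and uses the constants
\begin{gather*}
r=\Big\lfloor\frac{25M^2}{\delta^2}\Big\rfloor+1,\qquad
\gamma_1=\frac1{r^2(r+1)},\qquad
\xi=\frac{\eps}{2^{k+2}k^3},\\
z=kr\Big(\Big\lceil\frac{20}{\xi\gamma_1}\Big\rceil+1\Big),\qquad
\gamma_2=\frac{\xi}{10z},\qquad
\eta=\frac{\delta\,\gamma_2^{2kr}}2 .
\end{gather*}
Note that $\gamma_2\le\min(\gamma_1,\xi)$. The sample size $m=O((kM/\eta)^2)$ is chosen so that
\begin{equation}\label{eq:m}
\frac M{m+1}+\frac{4M}{\sqrt m}+2m\Big(1-\frac1{\sqrt m}\Big)^{m-1}\le\frac\eta{16k}.
\end{equation}
Finally, let $\zeta=\eps\gamma_1/(2^{k+2}k(m+1)^2)$.

\subsection{Cutting walks at a sample}

Fix $B\subseteq H$ with $|B|\le m$. Write a walk as
\[
W=W_0\,b_1\,W_1\,b_2\cdots b_q\,W_q\,\bot,
\]
where $b_1,\dots,b_q$ are all its visits to $B$, and set $b_{q+1}=\bot$. The possibly empty sequences $W_i$ are its \emph{pieces}, and $(W_0,b_1,\dots,b_q)$ is its \emph{skeleton}. Given the skeleton, $W_1,\dots,W_q$ are independent, and the law of $W_i$ depends only on $(b_i,b_{i+1})$. Let $W'$ be obtained by resampling these pieces from their conditional laws. The resulting measure $\mu_2$ on pairs $(W,W')$ is symmetric and has marginals $\mu$.

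Let $\ell(W)$ be the number of visits to $B$ in the live part. If $\ell(W)\ge1$, we call the index $\ell(W)$ \emph{critical} for $W$. If the first repeated node of $W$ has its first occurrence in a piece $W_i$ with $i\ge1$, then $i$ is critical too. So a walk has at most two critical indices, and they lie between $1$ and $\ell(W)$.

\begin{definition}
The \emph{error} of a node $u\in H\setminus B$ is
\begin{align*}
\err(u)={}&\mu\{u\text{ lies in $W_0$ and in the live part of }W\}\\
&+\mu_2\{u\text{ lies in $W_i$ or $W'_i$ for some $i$ critical for }W\}.
\end{align*}
\end{definition}

The following quantities count only visits at positive times. For $x\in V$ and $v\notin B$, let $g(x,v)$ be the probability that the walk from $x$ visits $v$ before visiting $B$. Let $\phi(x,\cdot)$ be the law of its first visit to $B\cup\{\bot\}$. Both refer to the whole walk rather than its live part, so they can be computed exactly by solving linear systems.

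\begin{definition}
The \emph{trace} of $u\in H\setminus B$ consists of the numbers $g(b,u)$ for $b\in B$ and $\phi(u,b')$ for $b'\in B\cup\{\bot\}$, each rounded down to a multiple of $\zeta$.
\end{definition}

We first find a sample for which the optimal seeds have small error.

\begin{lemma}\label{lem:sample}
In expected time $\poly(mn)$ we can compute $O(k\log n)$ sets $B\subseteq H$ of size at most $m$, and for each of them a set of \emph{good} nodes in $H\setminus B$, with two properties. Good nodes have error at most $\eta$. For every $S\subseteq H$ with $|S|\le k$, there is a listed $B$ for which all nodes of $S\setminus B$ are good.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability distribution on $H$, and let $B$ consist of $m$ independent draws from $\nu$. We claim that
\begin{equation}\label{eq:avg}
\mathbb E_B\sum_{u\in H\setminus B}\nu(u)\err(u)\le\frac\eta{16k}.
\end{equation}
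The \emph{size} of a sequence of nodes will mean the $\nu$-measure of its node set. For a fixed walk, the part of its live part that lies in $W_0$ has size above $t$ only if all draws miss the shortest prefix of size above $t$. This has probability at most $(1-t)^m$, so the expected size is at most $1/(m+1)$. Only walks whose live part meets $H$ matter here. So the first term of the error contributes at most $M/(m+1)$.

The second term involves at most four pieces for each pair $(W,W')$, and only pairs with $\ell(W)\ge1$, which have measure at most $M$. Put $t=m^{-1/2}$. Pieces of size at most $t$ contribute at most $4tM$. Given $W$ up to $b_i$, each of $W_i$ and $W_i'$ is distributed as the piece that follows $b_i$ in a fresh walk from $b_i$. So the larger pieces contribute at most
\[
2\sum_{b\in B}\sigma(b)\Pr[\text{the piece following $b$ has size above }t].
\]
Condition on one draw $b$ and on the walk from $b$. The event in brackets requires the other $m-1$ draws to miss a fixed set of measure above $t$. The expectation of the display is therefore at most $2m(1-t)^{m-1}$, and \eqref{eq:m} gives \eqref{eq:avg}.

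Given $W$, the piece $W_i'$ contains $u$ with probability $g(b_i,u)\phi(u,b_{i+1})/\phi(b_i,b_{i+1})$, independently for different $i$. So we can estimate every error to within $\eta/4$. Call $u\in H\setminus B$ good if its estimate is at most $3\eta/4$, and bad otherwise. Bad nodes have error above $\eta/2$. By \eqref{eq:avg} and Markov's inequality, their $\nu$-measure is at most $1/(4k)$ with probability at least $\frac12$.

Now give each node of $H$ weight $1$, and perform $R=\lceil3k\ln n\rceil+1$ rounds. In each round, take $\nu$ proportional to the weights, draw sets $B$ until the bad nodes have measure at most $1/(4k)$, list the last $B$, and double the weights of its bad nodes. The final total weight is at most $ne^{R/(4k)}$. If $S$ contained a bad node in every round, some node would have weight at least $2^{R/k}$, which is larger.
\end{proof}

We record two inequalities for $u\in H\setminus B$:
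\begin{equation}\label{eq:facts}
\sigma(u)\,g(u,u)\le\err(u),\qquad\quad
\sum_{b\in B}\sigma(b)\,g(b,u)\le\sigma(u)+\err(u).
\end{equation}
The left side of the first is the measure of the walks that reach $u$ in their live part and then return to $u$ in the same piece. That piece must be $W_0$ or $W_{\ell(W)}$. The left side of the second is the integral of the number of pieces among $W_1,\dots,W_{\ell(W)}$ that contain $u$. All but the last of these pieces lie in the live part, which contains $u$ at most once. In particular, a good node satisfies
\begin{equation}\label{eq:return}
g(u,u)\le\eta/\delta<\gamma_2^{2kr}\le\gamma_1 .
\end{equation}

The length of the live part depends on the whole history of the walk. The next lemma shows that good seeds hardly notice this dependence. Let $S=S_0\cup T$, where $S_0\subseteq B$ and $T\subseteq H\setminus B$. Let $c_T(b,b')$ be the conditional probability that a piece between $b$ and $b'$ meets $T$, and define
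\[
\tilde\sigma(S)=\int\Big(1-\mathbf 1[b_1,\dots,b_{\ell(W)}\notin S_0]\prod_{i=1}^{\ell(W)}\big(1-c_T(b_i,b_{i+1})\big)\Big)\,d\mu(W).
\]

\begin{lemma}\label{lem:swap}
$|\sigma(S)-\tilde\sigma(S)|\le3\sum_{u\in T}\err(u)$.
\end{lemma}

\begin{proof}
Put $E=\sum_{u\in T}\err(u)$. Let $I(W,t)$ indicate that $b_i\in S_0$ or $W_i$ meets $T$ for some $1\le i\le t$. By conditional independence, $\tilde\sigma(S)=\int I(W,\ell(W'))\,d\mu_2$. Also, $I(W,\ell(W))$ indicates whether the live part meets $S$, unless $T$ meets the live part inside $W_0$ or meets a critical piece. Hence $\sigma(S)$ is within $E$ of $\int I(W,\ell(W))\,d\mu_2$.

Call $i\ge1$ \emph{marked} if $W_i$ or $W_i'$ meets $T$. Exchange $W_i$ and $W_i'$ for all unmarked $i$, and let $W^*$ be the first walk of the new pair. This exchange preserves $\mu_2$ and the marks, and $I(W^*,t)=I(W,t)$ for all $t$. Thus
\[
\int I(W,\ell(W))\,d\mu_2=\int I(W,\ell(W^*))\,d\mu_2,
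\]
and it remains to show that $\mu_2\{\ell(W^*)\ne\ell(W')\}\le2E$.

The walks $W^*$ and $W'$ share their skeleton and all unmarked pieces. Suppose $t=\ell(W^*)<\ell(W')$. Then $t\ge1$ and $b_1,\dots,b_{t+1}$ are distinct nodes of $B$, so the first repetition of $W^*$ occurs inside $W^*_t$. If no critical index of $W^*$ were marked, both occurrences of the repeated node would be present in $W'$. That would force $\ell(W')\le t$. So $W^*$ has a marked critical index. In the same way, if $\ell(W')<\ell(W^*)$ then $W'$ has a marked critical index. By invariance and symmetry, each of these two events has the same measure as the event that $W$ has a marked critical index, which is at most $E$.
\end{proof}

Call a tuple $(u_1,\dots,u_j)$ of distinct good nodes \emph{forward} if $g(u_c,u_a)<\gamma_2$ whenever $a<c$.

\begin{lemma}\label{lem:stable}
Let $S_0\subseteq B$, and let $T=(u_1,\dots,u_j)$ and $T'=(u'_1,\dots,u'_j)$ be forward tuples with $j\le k$. Suppose that $u_a$ and $u_a'$ have the same trace for each $a$, and that $|g(u_a,u_c)-g(u'_a,u'_c)|\le k\xi$ for all $a<c$. Then $|\sigma(S_0\cup T)-\sigma(S_0\cup T')|\le7\eps$.
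\end{lemma}

\begin{proof}
Since $k\eta\le\eps$, by Lemma~\ref{lem:swap} it suffices to show that the two values of $\tilde\sigma$ differ by at most $\eps$. Call their absolute difference $\Delta$.

For $b\in B$, let $f_b(a)$ be the probability that the piece following $b$ meets $T$, and does so first at $u_a$. Let $g_b$ be the row vector $(g(b,u_a))_a$. Let $N$ be the $j\times j$ matrix with unit diagonal and off-diagonal entries $g(u_a,u_c)$. The strong Markov property gives
\[
f_bN=g_b,\qquad \phi(b,b')\,c_T(b,b')=\sum_af_b(a)\,\phi(u_a,b').
\]
Define $f_b',g_b',N'$ in the same way for $T'$. Comparing the products in $\tilde\sigma$ factor by factor,
\begin{align*}
\Delta&\le\sum_{b\in B}\sigma(b)\sum_{b'}\phi(b,b')\,|c_T(b,b')-c_{T'}(b,b')|\\
&\le\sum_{b\in B}\sigma(b)\big(\|f_b-f_b'\|_1+(m+1)\zeta\big).
\end{align*}

Measure matrices by their largest absolute row sum. A unit upper triangular matrix of order at most $k$ with entries in $[0,1]$ has an inverse of norm at most $2^{k-1}$, by back substitution. The part of $N'$ below the diagonal has norm at most $k\gamma_2\le2^{-k}$. So $N'$ is invertible and $\|(N')^{-1}\|\le2^k$. Moreover $\|N-N'\|\le k^2\xi$ and $\|g_b-g_b'\|_1\le k\zeta$. From $(f_b'-f_b)N'=g_b'-g_b+f_b(N-N')$ we get
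\[
\|f_b-f_b'\|_1\le2^k\big(k\zeta+k^2\xi\,\|f_b\|_1\big).
\]
Finally $f_b\le g_b$ entrywise, so $\sum_b\sigma(b)\|f_b\|_1\le2k$ by \eqref{eq:facts}. Altogether,
\[
\Delta\le2^kmk\zeta+2^{k+1}k^3\xi+m(m+1)\zeta\le\eps.\qedhere
\]
\end{proof}

\subsection{Ordering the candidates}

Nodes with a common trace cannot all be isolated from one another. Otherwise a walk would visit them in an essentially random sequence, and would repeat one of them too soon.

\begin{lemma}\label{lem:birthday}
Among any $r$ good nodes with the same trace there are distinct $u,u'$ with $g(u,u')\ge\gamma_1$.
\end{lemma}

\begin{proof}
Suppose $U$ is a counterexample. By \eqref{eq:return}, $g(u,u')<\gamma_1$ for all $u,u'\in U$, equal or not. Let $K(x,\cdot)$ be the law of the next visit to $U\cup\{\bot\}$ from $x$, with $K(\bot,\bot)=1$. The walk from $u\in U$ visits $U$ before $B$ with probability at most $r\gamma_1$. So $K(u,\cdot)$ is within $r\gamma_1$ of $\sum_{b'}\phi(u,b')K(b',\cdot)$ in total variation. The laws $\phi(u,\cdot)$ are within $(m+1)\zeta\le\gamma_1$ of each other. Hence all the laws $K(u,\cdot)$ are within $(r+1)\gamma_1$ of a single law $\kappa$.

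Take a walk whose live part meets $U$. After its first visit to $U$, couple its next $r$ visits to $U\cup\{\bot\}$ with independent draws from $\kappa$, stopping at $\bot$. The coupling fails with probability at most $r(r+1)\gamma_1=1/r$. By Maclaurin's inequality, $t$ independent draws are distinct elements of $U$ with probability at most $t!\binom rt r^{-t}\le e^{-(t-1)^2/(2r)}$. The expected number of nodes of $U$ in the live part is thus at most
\[
1+r\cdot\frac1r+\sum_{t\ge1}e^{-(t-1)^2/(2r)}\le3+2\sqrt r\le5\sqrt r.
\]
It follows that $r\delta\le\sum_{u\in U}\sigma(u)\le5\sqrt r\,\sigma(U)\le5M\sqrt r$, contrary to the choice of $r$.
\end{proof}

Fix a set of at most $k$ traces, and let $X$ be the set of good nodes having one of them. By Lemma~\ref{lem:birthday},
\begin{equation}\label{eq:indep}
\text{any $kr$ nodes of $X$ include distinct $u,u'$ with }g(u,u')\ge\gamma_1 .
\end{equation}
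The constants in \eqref{eq:indep} do not depend on $m$. This is why we could choose $\eta$ much smaller than them.

\begin{lemma}\label{lem:order}
We can compute a linear order on $X$ in which every increasing tuple is forward.
\end{lemma}

\begin{proof}
Draw an arc from $u$ to $u'\neq u$ when $g(u,u')\ge\gamma_2$. Suppose there is a directed cycle. A shortest one has no chords, so by \eqref{eq:indep} it has fewer than $2kr$ nodes. By the strong Markov property, a node $u$ on it has $g(u,u)\ge\gamma_2^{2kr}$, contradicting \eqref{eq:return}. So the digraph is acyclic, and we take a topological order.
\end{proof}

\begin{lemma}\label{lem:cut}
For each $v\in X$, the nodes $u\le v$ can be split into at most $\Xi=(1+5z/\xi)^z$ groups, so that $|g(u,y)-g(u',y)|\le\xi$ whenever $u,u'$ are in the same group and $y>v$.
\end{lemma}

\begin{proof}
In this proof all walks are stopped when they reach $B$. Put $\xi'=\xi/5$. Start with $Z=\emptyset$ and scan the nodes $u\le v$ in decreasing order. Add $u$ to $Z$ if the walk from $u$ misses the current $Z$ with probability above $\xi'$.

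We claim that $|Z|$ never reaches $z$. Suppose it does, and consider $Z$ at that moment. The nodes added after $u$ are smaller than $u$, so the walk from $u$ visits one of them with probability at most $z\gamma_2=\xi'/2$. Thus from any $u\in Z$ the walk visits no other node of $Z$ with probability at least $\xi'/2$. Apply this at each first visit to a node of $Z$. The expected number of distinct nodes of $Z$ visited is at most $2/\xi'$, so at most $2/(\xi'\gamma_1)$ other nodes $u'\in Z$ have $g(u,u')\ge\gamma_1$. The undirected graph formed by such pairs has average degree at most $4/(\xi'\gamma_1)$. By Tur\'an's theorem and the choice of $z$ it has an independent set of size $kr$, contradicting \eqref{eq:indep}.

Let $Z$ now be the final set. For $u\le v$ and $x\in Z$, let $\lambda_u(x)$ be the probability that the walk from $u$ first meets $Z$ at $x$, where time zero counts. For $y>v$,
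\[
0\le g(u,y)-\sum_{x\in Z}\lambda_u(x)\,g(x,y)\le\xi'+z\gamma_2\le2\xi'.
\]
Indeed, the sum is the probability of visiting $y$ after $Z$. Any other walk that visits $y$ either misses $Z$ or goes from $y$ to $Z$. Group the nodes $u$ according to $\lambda_u$, rounded down to multiples of $\xi'/z$. Within a group, the values $g(u,y)$ differ by at most $3\xi'$.
\end{proof}

\subsection{Solving the constrained problem}

\begin{lemma}\label{lem:dp}
Let $\tau_1,\dots,\tau_j$ be traces, with $1\le j\le k$. Let $X$ be the set of good nodes having one of them, ordered by Lemma~\ref{lem:order}. Call an increasing tuple $(u_1,\dots,u_a)$ \emph{admissible} if each $u_c$ has trace $\tau_c$. In time $(\Xi/\xi)^{O(k^2)}\poly(n)$ we can list admissible $j$-tuples so that, for every admissible $(u_1,\dots,u_j)$, some listed $(u_1',\dots,u_j')$ satisfies $|g(u_a,u_c)-g(u_a',u_c')|\le k\xi$ for all $a<c$.
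\end{lemma}

\begin{proof}
The \emph{profile} of an admissible tuple $(u_1,\dots,u_a)$ consists of the numbers $g(u_c,u_d)$ for $c<d\le a$, and $g(u_c,y)$ for $c\le a$ and $y>u_a$. We compare profiles of tuples with the same length and last node in the maximum norm.

For each $v$ with trace $\tau_a$ we build a family $F_a(v)$ of admissible $a$-tuples ending in $v$. Let $F_1(v)=\{(v)\}$. For $a>1$, append $v$ to every tuple of every $F_{a-1}(v')$ with $v'<v$. Let $F_a(v)$ be a maximal subfamily of the results whose profiles are pairwise more than $\xi$ apart. By Lemma~\ref{lem:cut}, $|F_a(v)|\le(1+1/\xi)^{k^2}\Xi^k$, which gives the running time. We list all the families $F_j(v)$.

Fix an admissible $(u_1,\dots,u_j)$. We show by induction that $F_a(u_a)$ contains a tuple whose profile is within $(a-1)\xi$ of that of $(u_1,\dots,u_a)$. This is clear for $a=1$. For the step, append $u_{a+1}$ to both tuples. Each coordinate of the new profiles either was a coordinate of the old ones, or has the form $g(u_{a+1},y)$ and is common to both. So the distance does not grow. Passing to a member of $F_{a+1}(u_{a+1})$ adds at most $\xi$, by maximality.
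\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
Compute the list of Lemma~\ref{lem:sample}. We first describe the rest of the algorithm non-deterministically. It guesses a listed set $B$, a subset $S_0\subseteq B$ of size at most $k$, and a sequence of $j\le k-|S_0|$ traces. It orders $X$ by a fixed rule that does not depend on the order of the traces. It then proposes $S_0\cup T'$ for every tuple $T'$ listed by Lemma~\ref{lem:dp}, or just $S_0$ if $j=0$.

Let $S\subseteq H$ attain $\opt(H)$. In one execution all nodes of $T=S\setminus B$ are good, $S_0=S\cap B$, and the traces are those of the nodes of $T$ in increasing order. By Lemmas~\ref{lem:order}, \ref{lem:dp} and~\ref{lem:stable}, this execution proposes a set of influence at least $\opt(H)-7\eps$.

To remove the guesses we try them all, estimate the influence of every proposal to within $\eps$, and output the best. This loses at most $2\eps$ more. For each $B$ there are at most $(k+1)2^m(1+1/\zeta)^{k(2m+1)}$ guesses. The numbers $m$, $z$, $1/\xi$ and $1/\zeta$ are at most $2^{\poly(kM/\eps)}$, so the running time is as claimed.
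\end{proof}

\subsection{Reduction to the special case}

It remains to find $H$. We need to know that if walks from $A$ tend to reach $D$, then $A$ cannot have much more influence than $D$. This is not immediate, because a walk that has arrived in $A$ may run into its own past on the way to $D$.

We use the following fact~\cite[Chapter~9]{LL}. Let $\omega=(x_0,\dots,x_t)$ be a path to $D$. For $i<t$, let $\theta_\omega(x_i)$ be the probability that the walk from $x_i$ returns to $x_i$ before visiting $D\cup\{x_{i+1},\dots,x_t\}$. Then
\begin{equation}\label{eq:lerw}
p(\omega)\prod_{i<t}\big(1-\theta_\omega(x_i)\big)^{-1}
\end{equation}
is the probability that the walk from $x_0$ reaches $D$ and that erasing its loops in chronological order, up to that time, leaves $\omega$. The formula is usually stated with the predecessors of $x_i$ in place of its successors. By Cramer's rule, both products telescope to the same ratio of determinants.

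\begin{lemma}\label{lem:glue}
Let $A,D\subseteq V$ and $0<\gamma\le1$. Suppose that for every $u\in A$ the live part of the walk from $u$ meets $D$ with probability at least $\gamma$. Then $\sigma(A)\le5\gamma^{-2}\sigma(D)$.
\end{lemma}

\begin{proof}
Call a path $\omega$ to $D$ \emph{tame} if $\sum_x\theta_\omega(x)\le\ln(2/\gamma)$. Since $\theta_\omega(x)$ depends only on the suffix starting at $x$, suffixes of tame paths are tame. For a path that is not tame, \eqref{eq:lerw} is at least $2p(\omega)/\gamma$. So the paths from a given node that are not tame have total $p$-weight at most $\gamma/2$. Hence the tame paths from any $u\in A$ have total $p$-weight at least $\gamma/2$.

Consider pairs $(\pi,\omega)$, where $\pi$ is a path to $A$ that avoids $D$, and $\omega$ is a tame path to $D$ from the last node $u$ of $\pi$. Give the pair weight $\mu(\pi)p(\omega)$. The total weight is at least $\frac\gamma2(\sigma(A)-\sigma(D))$.

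Let $x$ be the last node of $\omega$ that lies on $\pi$. Following $\pi$ up to $x$ and then $\omega$ gives a path $\rho$ to $D$. Fix $\rho$. At most one pair with $x=u$ yields $\rho$, since $u$ is then the first node of $\rho$ in $A$, and this pair has weight $\mu(\rho)$.

If $x\ne u$, the unused steps form a closed walk $\psi$, which follows $\pi$ from $x$ to $u$ and $\omega$ from $u$ to $x$. It visits $x$ only at its ends, and it avoids $D$ and the nodes of $\rho$ after $x$. The pair has weight $\mu(\rho)p(\psi)$. It is determined by $(\rho,x,\psi)$, because $u$ is the first node of $\psi$ in $A$. For a fixed $x$, the weights $p(\psi)$ sum to at most $\theta_\rho(x)$. The suffix of $\rho$ from the earliest possible $x$ is tame, so the sum over all $x$ is at most $\ln(2/\gamma)$. Therefore
\[
\frac\gamma2\big(\sigma(A)-\sigma(D)\big)\le\Big(1+\ln\frac2\gamma\Big)\sigma(D)\le\frac2\gamma\,\sigma(D).\qedhere
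\]
\end{proof}

\begin{lemma}\label{lem:region}
In time $\poly(nk/\eps)$ we can compute a set $H$ that satisfies the hypotheses of Proposition~\ref{prop:special} with $M=\poly(k/\eps)$, and has $\opt(H)\ge\opt-4\eps$.
\end{lemma}

\begin{proof}
Estimate each $\sigma(v)$ to within $\delta$. For each integer $i\ge2$, form a class from the nodes whose estimate lies in $[i\delta,(i+1)\delta)$. There is at least one nonempty class, and there are at most $1/\delta$. Nodes in a class have influence at least $\delta$, and two in the same class differ in influence by at most $3\delta$. Nodes in no class have influence at most $3\delta$.

Let $o(u,v)$, the \emph{overlap} of $u$ and $v$, be the measure of the walks whose live part contains both. Put $L=\lceil(k+1)/\delta\rceil$ and $\beta=1/(2L^2)$, and estimate all overlaps to within $\beta$. In each class, greedily select nodes whose estimated overlap with every earlier selection is at most $2\beta$. If $L$ nodes get selected, stop, call the class \emph{rich}, and put these $L$ nodes in $H$. Otherwise put the whole class in $H$.

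We first bound the loss. Let $s$ be a seed in a rich class, and let $T$ be the set of the other seeds. For each of the $L$ selected nodes $v$, consider the walks covered by both $v$ and $T$. By Bonferroni's inequality, the measures of these $L$ sets sum to at most $\sigma(T)+3\beta\binom L2\le k+1$. So one of them is at most $\delta$, and for that $v$,
\[
\sigma(T\cup\{v\})\ge\sigma(T)+\sigma(v)-\delta\ge\sigma(T\cup\{s\})-4\delta.
\]
Deleting a seed that lies in no class loses at most $3\delta$. Treating the optimal seeds one at a time gives $\opt(H)\ge\opt-4k\delta$.

We now bound $\sigma(H)$. A rich class contributes at most $L$. Let $C$ be any other class. Every node of $C$ has overlap at least $\beta$ with a selected node, possibly itself. Put $t=\lceil2/\beta\rceil$. Among any $Lt$ nodes of $C$, some $t$ have overlap at least $\beta$ with the same selected node. That node has influence at most $1$, while $t\beta\ge2$. By Bonferroni's inequality, two of the $t$ nodes have $o(u,v)\ge1/\binom t2\ge2/t^2$.

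Let $h(u,v)$ be the probability that the live part of the walk from $u$ contains $v$. The Markov property gives $o(u,v)\le\sigma(u)h(u,v)+\sigma(v)h(v,u)$. So the digraph on $C$ with an arc from $u$ to $v$ when $h(u,v)\ge1/t^2$ has no independent set of size $Lt$. By the theorem of Chv\'atal and Lov\'asz~\cite{CL}, every digraph has an independent set $Q$ that can be reached from each vertex along at most two arcs. Let $A$ consist of $Q$ and the nodes with an arc into $Q$. Two applications of Lemma~\ref{lem:glue} give
\[
\sigma(C)\le5t^4\sigma(A)\le25t^8\sigma(Q)\le25Lt^9 .
\]
So we may take $M=25Lt^9/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:region} and Proposition~\ref{prop:special} give a set with $\sigma(S)\ge\opt-13\eps\ge(1-26\eps)\opt$. For the original weights its ratio is at least $1-27\eps$. Run the algorithm with $\eps/27$ in place of $\eps$, and abort it if it exceeds ten times the bound on its expected running time.
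\end{proof}

\section{Lower bounds}\label{sec:lb}

This section rules out three strengthenings of Theorem~\ref{thm:main}. The first and third follow directly from known results.

\begin{theorem}\label{thm:lb}
Consider randomized $(1-\eps)$-approximation algorithms for \infmax, and let $F$ be any computable function.
\begin{enumerate}
\item[(a)] For linear thresholds, time $F(\eps)\cdot\poly(n,k)$ is impossible unless $NP\subseteq BPP$.
\item[(b)] For linear thresholds, time $F(k)\cdot\poly(n,1/\eps)$ is impossible, even on acyclic networks, unless every problem in $W[1]$ has a randomized fixed-parameter algorithm.
\item[(c)] For directed independent cascades and fixed $\eps<1/e$, time $F(k)\cdot\poly(n)$ is impossible under randomized Gap-ETH.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) holds because approximation within $1-\tau$ is NP-hard for some constant $\tau>0$~\cite{ST}. Part (b) is a reduction from \textsc{Independent Set}, given in Appendix~\ref{app:lb}. Part (c) is known for maximum coverage~\cite{CGKLL,Man}. It transfers by the reduction of~\cite{KKT}, in which a node for each set activates, with probability one, many copies of each element of that set.
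\end{proof}

\section{Open Questions}

\begin{itemize}
\item Decide whether $1-1/e$ can be beaten by a constant in polynomial time for linear thresholds, when $k$ is unrestricted. We do not know the answer even for acyclic networks.
\item Reduce $f(k,\eps)$ to a single exponential. Our bound is far too large for practical use.
\item Decide whether undirected independent cascades admit an fpt-AS.
\end{itemize}

\appendix
\section{Proof of Theorem~\ref{thm:lb}(b)}\label{app:lb}

In this appendix the weights and $\sigma$ are not rescaled. Let $G$ be a graph on $\{1,\dots,q\}$, and put $N=4qk^2$. For each edge $\{u,v\}$ with $u<v$, set $p(u,v)=1/N$. If $v$ has $d$ smaller neighbors, add $N-1-d$ new leaves $x$ with $p(x,v)=1$. The network is acyclic, so no walk repeats a node. Each leaf has influence $1$. By induction, each vertex $v$ of $G$ has influence
\[
\sigma(v)=1+(N-1-d)+d\cdot N\cdot\frac1N=N.
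\]

Adjacent vertices have overlap at least $1$. Non-adjacent vertices have overlap at most
\[
N\sum_{l\ge2}q^{l-1}N^{-l}\le\frac{2q}N=\frac1{2k^2}.
\]
So an independent set of size $k$ in $G$ has influence at least $kN-\frac14$. Every other set of at most $k$ nodes either contains an edge of $G$ or has fewer than $k$ vertices of $G$, and so has influence at most $kN-1$.

With $\eps=1/(2kN)$, a $(1-\eps)$-approximation must therefore be an independent set of size $k$ whenever one exists. Since $1/\eps$ and the size of the network are polynomial in $q$, and \textsc{Independent Set} is $W[1]$-hard, part (b) follows. \qed

\end{document}
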